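\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent{\sc Step #1:}}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Symplectic intersections and invariant measures\\ on almost every energy level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Polterovich \cite{P} proved that a Hamiltonian separating a suitably rigid pair of sets has an invariant measure with a large rotation vector. We show that under the same assumptions almost every intermediate energy level carries an invariant measure with non-zero rotation vector. These vectors can be chosen on a single ray in homology, and their lengths obey a sharp integral inequality (Theorem \ref{thm-main}). On the standard torus the ray can be made rational, at an arbitrarily small cost in the inequality (Theorem \ref{thm-class}).

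The results are stated and illustrated in Section \ref{sec-1}. Section \ref{sec-2} compares them with earlier work and shows that ``almost every level'' cannot be improved to ``every regular level''. The proofs are in Section \ref{sec-3}. There we attach to the Hamiltonian a convex set of fluxes, and the required ray comes from a separating hyperplane.

The last section shows that for time-dependent Hamiltonians the same assumptions give no uniform lower bound on the rotation.

\section{From symplectic intersections to a common homology class}\label{sec-1}

Throughout, $(M^{2n},\omega)$ is a closed connected symplectic manifold, (co)homology has real coefficients, and measures are Borel probability measures. We use the signs of \cite{P}: a closed $1$-form $\beta$ defines a vector field by $i_{\sgrad\beta}\omega=\beta$, and $\sgrad F=\sgrad(-dF)$ for a function $F$. Hence
\begin{equation}\label{eq-bracket}
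dF(\sgrad\beta)=\beta(\sgrad F).
\end{equation}
The {\it rotation vector} \cite{Sc} of a measure $\mu$ invariant under the flow of $F$ is the class $\rho(\mu)\in H_1(M)$ given by
$$\langle[\beta],\rho(\mu)\rangle=\int_M\beta(\sgrad F)\,d\mu .$$

By a {\it path} we mean a smooth family $\{\theta_t\}_{t\in[0,1]}$ of symplectomorphisms starting at the identity. If it is generated by vector fields $v_t$, its {\it flux} is $\int_0^1[i_{v_t}\omega]\,dt\in H^1(M)$. The flux is additive under composition, and the endpoint of a path with zero flux is Hamiltonian \cite{MS}.

The data in \cite{P} are compact sets $X,Y\subset M$ and a path $\{\psi_t\}$ such that
\begin{itemize}
\item[(P1)] $\theta(Y)$ meets $X$ for each Hamiltonian diffeomorphism $\theta$;
\item[(P2)] the set $X':=\psi_1(Y)$ does not meet $X$.
\end{itemize}
Write $a$ for the flux of $\{\psi_t\}$. We say that $F\in C^\infty(M)$ {\it separates} $X$ from $X'$ if $F\le0$ on $X$ and $F\ge1$ on $X'$. By \cite[Theorem 1.1]{P}, the flow of such a function has an invariant measure with $|\langle a,\rho(\mu)\rangle|\ge1$.

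For $c\in[0,1]$, let $\cR(c)\subset H_1(M)$ be the set of rotation vectors of invariant measures supported in $\{F=c\}$. It is compact, convex and contains $0$ (see Section \ref{sec-3}). For a non-zero $h\in H_1(M)$ put
$$T_h(c):=\inf\{T>0:\ h/T\in\cR(c)\}\in(0,+\infty].$$
Thus $h/T\in\cR(c)$ exactly when $T\ge T_h(c)$. A closed orbit of period $T$ in the class $h$ has rotation vector $h/T$, so $T_h(c)$ plays the role of the shortest period in the class $h$ on the level $c$.

\begin{thm}\label{thm-main}
Assume (P1) and (P2), and let $F$ separate $X$ from $X'$. Then there is a class $h\in H_1(M)$ with $\langle a,h\rangle=1$ such that
\begin{equation}\label{eq-main}
\int_0^1T_h(c)\,dc\le1 .
\end{equation}
In particular, for almost every $c\in[0,1]$ the level $\{F=c\}$ carries an invariant measure whose rotation vector is a positive multiple of $h$.
\end{thm}

Inequality \eqref{eq-main} shows that $\{T_h>1/\lambda\}$ has Lebesgue measure less than $\lambda$. This gives the following statement. Its case $\lambda=1$ already contains the theorem of \cite{P}.

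\begin{cor}\label{cor-main}
For each $\lambda\in(0,1]$, the levels $c\in[0,1]$ carrying an invariant measure with rotation vector exactly $\lambda h$ form a set of Lebesgue measure greater than $1-\lambda$.
\end{cor}

The class $h$ depends on $F$, but one can say where to find it.

\begin{thm}\label{thm-class}
Keep the assumptions of Theorem \ref{thm-main}.
\begin{itemize}
\item[(i)] If $X$ and $Y$ are closed submanifolds, then $h$ can be chosen in the intersection of the images of $H_1(X)$ and $H_1(Y)$ in $H_1(M)$.
\item[(ii)] Suppose that every integral class in $H^1(M)$ is the flux of a loop, as is the case on the standard torus. Then for each $\epsilon>0$ there is a non-zero \emph{integral} class $h$ with
$$\int_0^1T_h(c)\,dc\le(1+\epsilon)\langle a,h\rangle .$$
If $X$ and $Y$ are closed submanifolds, it can be chosen in the intersection described in (i).
\end{itemize}
\end{thm}

\begin{exam}\label{exam-torus}
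Let $M=\R^{2n}/\Z^{2n}$ with $\omega=dp\wedge dq$, and let $X=Y=L:=\{p=0\}$. Property (P1) is a case of the Lagrangian Arnold conjecture \cite{Fl}. As in \cite[Example 1.2]{P}, let $\psi_t$ add $t/2$ to $p_1$. Then $a=\frac12[dq_1]$ and $X'=L':=\{p=(\frac12,0,\dots,0)\}$.

Take $F=u(p_1)$ with $u(0)=0$, $u(\frac12)=1$ and $u'>0$ on $[0,\frac12]$. Suppose that $u'\le0$ at all other points where $0\le u\le1$. The only candidate for $h$ is twice the class of the $q_1$-circle, and $T_h(u(p_1))=2/u'(p_1)$ for $p_1\in[0,\frac12]$. So \eqref{eq-main} is an equality for every such $u$. Moreover, every smooth positive function on $[0,1]$ with integral $1$ occurs as $T_h$.
\end{exam}

\begin{exam}
The $\epsilon$ in Theorem \ref{thm-class}(ii) is needed. In the previous example take $n=2$, and let $\psi_t$ add $tv$ to $p$, where $v$ has irrational slope and $|v|<\frac12$. Let $F=|p|^2/|v|^2$ for $|p|\le|v|$, and $F>1$ elsewhere. Then $\cR(c)$ is the disc of radius $2\sqrt c/|v|$ in $H_1(L)=\R^2$. Hence $\int_0^1T_h=|v||h|$ for $h\in H_1(L)$, and this exceeds $\langle a,h\rangle=\langle v,h\rangle$ unless $h$ is parallel to $v$.

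The assumption on loops cannot simply be dropped either. In \cite[Example 2.1]{P} the symplectic form on $\T^4$ is irrational, and all rotation vectors lie on one irrational line.
\end{exam}

\begin{exam}\label{exam-pants}
The measures in Theorem \ref{thm-main} cannot always be taken ergodic. Cut a surface $M$ of genus two into pairs of pants $P,P'$ along non-separating curves $\gamma_1,\gamma_2,\gamma_3$, oriented so that $\partial P=\gamma_3-\gamma_1-\gamma_2$. Put $X=\gamma_1\cup\gamma_2$ and $X'=\gamma_3$. Choose a path $\{\psi_t\}$ whose flux satisfies $\langle a,[\gamma_3]\rangle=\Area(P)$, and put $Y=\psi_1^{-1}(X')$.

For (P1) it suffices to show that $\theta_1(X)$ meets $X'$ whenever $\{\theta_t\}$ has flux $a$. Subtract from $P$ the cylinders swept by $\gamma_1$ and $\gamma_2$. The result is an integral chain of area zero with boundary $\gamma_3-\theta_1\gamma_1-\theta_1\gamma_2$. If these three curves were disjoint, they would bound a subsurface of area strictly between $0$ and $\Area(M)$. This is impossible, because the areas of integral chains with the same boundary agree modulo $\Area(M)$.

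Now let $F=0$ on $X$ and $F=1$ on $X'$, and let the only critical point inside each pair of pants be a saddle at the level $\frac12$. The orbits with $0<F<\frac12$ are closed and lie in the classes $\pm[\gamma_1],\pm[\gamma_2]$. Those with $\frac12<F<1$ lie in the classes $\pm[\gamma_3]$. So $h$ is proportional to $[\gamma_3]$, and on the lower levels it is realized only by mixing different orbits.
\end{exam}

\section{Almost every level vs.\ every level}\label{sec-2}

Theorem \ref{thm-main} is modelled on the theory of closed orbits. By the almost existence theorem of Hofer--Zehnder and Struwe \cite{HZ,St}, almost every level of a proper Hamiltonian on $\R^{2n}$ carries a closed orbit. For certain Hamiltonians on $T^*\T^n$, Floer theory gives closed orbits in a prescribed class on a dense set of levels \cite{BPS,X}. Properties (P1) and (P2) alone, however, allow all closed orbits to be constant \cite[Example 2.1]{P}.

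As for measures, Viterbo \cite{Vt}, Vichery \cite{Vi} and Bisgaard \cite{Bi} realized subdifferentials of homogenized spectral invariants as rotation vectors. This recovers the bound of \cite{P} for suitable Lagrangian submanifolds. The result closest to ours is in \cite[Section 2]{Bi}. It places the rotation vector in the image of $H_1(L)$, provided that $L$ is a monotone Lagrangian with non-zero quantum homology and $H^1(M)\to H^1(L)$ is onto. Theorem \ref{thm-class}(i) needs none of these conditions. Further applications of the method of \cite{P} give measures in a sublevel set \cite[Section 4]{Bi} and compute a relative capacity \cite{K}. One can also obtain a measure with $\langle a,\rho\rangle\ne0$ on almost every level by applying \cite{P} to the functions $u\circ F$. That argument sees only the number $\langle a,\rho\rangle$. To our knowledge, no relation between the rotation vectors on different levels was known in this setting.

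Critical levels can be exceptional in Theorem \ref{thm-main}: think of $F=u(p)$ on $\T^2$ with a horizontal inflection point. Invariant measures are much easier to find than closed orbits, so one may hope that there are no other exceptions. {\it Does every regular level between $0$ and $1$ carry an invariant measure with $\langle a,\rho\rangle>0$?} This fails already in the setting of Example \ref{exam-torus}.

\begin{thm}\label{thm-level}
On the standard torus $\T^4$ there is a smooth function $F$ with $F|_L=0$ and $F|_{L'}=1$ such that $\frac12$ is a regular value of $F$, and every invariant measure on $\{F=\frac12\}$ satisfies $\langle a,\rho(\mu)\rangle=0$.
\end{thm}

The main point is to find a separating level on which all rotation in the $q_1$-direction is carried by finitely many closed orbits. We then destroy these orbits by a symplectic version of Wilson's plug \cite{W}, a tool familiar from \cite{C,G}.

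\begin{proof}
Call a point {\it recurrent} if it belongs to its own $\omega$-limit set.

\step{1} Put $A=\cos2\pi p_1$, $B=\sin2\pi p_1$ and
$$G=A\cos2\pi p_2+B\cos2\pi q_2 .$$
Then $G=1$ on $L$ and $G=-1$ on $L'$. If $G=\partial G/\partial p_1=0$ at some point, then $\cos2\pi p_2=\cos2\pi q_2=0$ there. In that case $|\partial G/\partial p_2|=2\pi|A|$ and $|\partial G/\partial q_2|=2\pi|B|$ do not both vanish. So $\Sigma=\{G=0\}$ is a regular level.

We claim that $\Sigma$ contains eight closed orbits $\gamma_1,\dots,\gamma_8$ such that the integral of $dq_1$ stays bounded along the orbit of any recurrent point of $\Sigma\setminus\bigcup\gamma_j$.

The coordinate $p_1$ is conserved. For fixed $p_1$, the point $(p_2,q_2)$ moves along the zero set $Z\subset\T^2$ of $G(p_1,\cdot)$, and $\dot q_1=\partial G/\partial p_1$.

If $|A|>|B|$, then $Z$ consists of two graphs over the $q_2$-circle, one in $\{0<p_2<\frac12\}$ and one in $\{\frac12<p_2<1\}$. Both are periodic orbits of the motion in $\T^2$. The symplectic involution $(p_2,q_2)\mapsto(\frac12-p_2,\frac12-q_2)$ preserves each graph and changes the signs of $G$ and $\partial G/\partial p_1$. So it reverses time on each of these orbits and changes the sign of $\dot q_1$. Hence $\dot q_1$ has mean zero over a period, and its integral is bounded. The case $|A|<|B|$ is symmetric.

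The equality $|A|=|B|$ holds for four values of $p_1$. For each of them, $Z$ is the union of two straight circles crossing at two points. These points are the only equilibria in $Z$, and the four remaining arcs contain no recurrent points. The $q_1$-circles over the crossing points are the orbits $\gamma_j$. The claim follows.

\step{2} Near a point of each $\gamma_j$ choose Darboux coordinates $(r,s,z)\in\R\times\R\times\R^2$ with $\omega=dr\wedge ds+dz_1\wedge dz_2$ and $G=r$. Then $\sgrad G=\partial/\partial s$. For small $\delta>0$ the boxes
$$Q_j=\{|r|\le\delta,\ |s|\le\delta,\ |z|\le\delta\}$$
are disjoint from each other and from $L\cup L'$. After a translation in $z$ we may assume that $\gamma_j$ contains the segment $\{r=0,\ z=(\delta/2,0)\}$.

Put $J=|z|^2-\delta^2/4$. In the space with coordinates $(r,s,J)$ consider the domain $\{|r|<\delta,\ -\delta<s<0,\ |J|<\delta^2/4\}$ and its point $w=(0,-\delta/2,0)$. Choose smooth functions $m$ and $\chi$ such that $m-1$ and $\chi$ have compact support in this domain, $m>0$ away from $w$, and
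$$m=r^2+(s+\delta/2)^2+J^2,\qquad\chi=1$$
in an open neighbourhood $V$ of $w$. For small $\eta>0$ define
$$\widetilde G=mr+\eta J\chi\quad\text{on }Q_j\cap\{s\le0\}.$$
Extend it to $Q_j$ by requiring $\widetilde G\circ\kappa=-\widetilde G$, where $\kappa(r,s,z)=(-r,-s,z)$. Then $\widetilde G=r$ near $\partial Q_j$ and near $\{s=0\}$. Putting $\widetilde G=G$ outside the boxes, we obtain a smooth function on $\T^4$.

\step{3} This function has three properties.

(a) {\it Zero is a regular value.} By symmetry it is enough to look at $s\le0$, and we may differentiate in $(r,s,J)$ because $dJ\ne0$ where $\widetilde G\neq r$. In $V$ we have $\partial_r\widetilde G=3r^2+(s+\delta/2)^2+J^2$. This vanishes only at $w$, where $\partial_J\widetilde G=\eta\ne0$. Outside $V$, the function $mr$ and its differential have no common zero. By compactness the same holds for $\widetilde G$ when $\eta$ is small.

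(b) {\it If an orbit on $\{\widetilde G=0\}$ enters $Q_j$ and later leaves it, then it leaves at the same point as the orbit of $G$ with the same entry point.} Indeed, it enters at a point $(0,-\delta,z)$ and can leave only through the face $s=\delta$. So it crosses $\{s=0\}$, necessarily at a point with $r=0$. That point is fixed by $\kappa$, and $\kappa$ is symplectic and reverses the flow. Hence the exit point is $\kappa(0,-\delta,z)=(0,\delta,z)$.

(c) {\it An orbit on $\{\widetilde G=0\}$ entering $Q_j$ with $J=0$ never leaves.} Indeed, $J$ is conserved in the box, and on $\{J=r=0,\ s\le0\}$ the equations are $\dot r=0$, $\dot s=m(0,s,0)$. So $s$ tends to $-\delta/2$.

\step{4} Choose a closed form $\beta$ in the class $[dq_1]$ that vanishes on the boxes. Let $x\in\{\widetilde G=0\}$ be recurrent for the flow of $\widetilde G$. We claim that the integral of $\beta$ stays bounded along its forward orbit.

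This is clear if the forward orbit lies in a box. Otherwise we may assume that $x$ is outside the boxes. By recurrence, the orbit leaves every box it enters and spends an infinite time outside. By (b), its part outside the boxes consists of the same arcs, in the same order, as that of the $G$-orbit of $x$. So $x$ is recurrent for $G$ too. By (c), it lies on none of the $\gamma_j$. The claim now follows from Step 1, since $\beta-dq_1$ is exact and $\beta$ vanishes on the boxes.

By the Poincar\'e recurrence theorem and the Birkhoff ergodic theorem, $\int\beta(\sgrad\widetilde G)\,d\mu=0$ for every invariant measure on $\{\widetilde G=0\}$. The function $F=(1-\widetilde G)/2$ has the required properties.
\end{proof}

\section{Forbidden fluxes}\label{sec-3}

\begin{defn}
Let $X,X'\subset M$ be disjoint non-empty compact sets. A class $b\in H^1(M)$ is {\it forbidden} if $\theta_1(X)\cap X'\ne\emptyset$ for every path $\{\theta_t\}$ with flux $b$.
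\end{defn}

Properties (P1) and (P2) enter only through part (i) of the next statement, which is the observation behind \cite[Section 3]{P}.

\begin{prop}\label{prop-forb}
\begin{itemize}
\item[(i)] Under (P1) and (P2), the class $a$ is forbidden.
\item[(ii)] If $b$ is forbidden and $b'$ is the flux of a path $\{\chi_t\}$ with $\chi_1(X)=X$ or $\chi_1(X')=X'$, then $b+b'$ is forbidden.
\end{itemize}
\end{prop}

\begin{proof}
If $\{\theta_t\}$ has flux $a$, then $\theta_1^{-1}\psi_1$ is Hamiltonian. So $\theta_1^{-1}(X')=\theta_1^{-1}\psi_1(Y)$ meets $X$, which proves (i). For (ii), let $\{\theta_t\}$ have flux $b+b'$, and apply the definition to $\{\theta_t\chi_t^{-1}\}$ or $\{\chi_t^{-1}\theta_t\}$, respectively.
\end{proof}

Theorems \ref{thm-main} and \ref{thm-class} are consequences of the following general fact.

\begin{thm}\label{thm-K}
Let $F$ separate $X$ from $X'$. There is an open convex set $K\subset H^1(M)$, containing $0$ and containing no forbidden class, such that
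\begin{equation}\label{eq-support}
\sup_{b\in K}\langle b,h\rangle=\int_0^1T_h(c)\,dc\qquad\text{for all non-zero }h\in H_1(M).
\end{equation}
\end{thm}

\begin{proof}
Write $\phi_t$ for the flow of $F$. Since $M$ is connected, $F$ takes every value in $[0,1]$.

\step{1} Each $\cR(c)$ is convex. By weak compactness of the space of measures, the set $\{(c,\rho):c\in[0,1],\ \rho\in\cR(c)\}$ is compact.

Next, $0\in\cR(c)$. Let $u\ge0$ be a smooth function supported near $c$ with $u(c)>0$. For closed $\beta$, the form $\beta(\sgrad F)\,u(F)\,\omega^n$ is a constant multiple of $\beta\wedge u(F)dF\wedge\omega^{n-1}$, which is exact. So the normalized invariant measure $u(F)\omega^n$ has rotation vector zero. Shrink the support of $u$ to $c$ and take a weak limit.

Call $b\in H^1(M)$ {\it slow at $c$} if $\langle b,\rho\rangle<1$ for all $\rho\in\cR(c)$. The classes slow at $c$ form a convex set containing $0$. By the compactness just noted, the pairs $(c,b)$ with $b$ slow at $c$ form an open subset of $[0,1]\times H^1(M)$.

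The number $T_h(c)$ is the value at $h$ of the gauge of $\cR(c)$. Since $\cR(c)$ is closed, convex and contains $0$, the bipolar theorem gives
\begin{equation}\label{eq-polar}
T_h(c)=\sup\{\langle b,h\rangle:\ b\text{ is slow at }c\}.
\end{equation}
In particular, $T_h$ is lower semicontinuous.

\step{2} Define $K$ as the set of all sums
\begin{equation}\label{eq-sum}
b=\sum_{i=1}^k(c_i-c_{i-1})\,b_i ,
\end{equation}
where $0=c_0<c_1<\dots<c_k=1$ and $b_i$ is slow at every point of $[c_{i-1},c_i]$. Clearly $0\in K$. Passing to a common refinement of two partitions shows that $K$ is convex. It is open, because one may add the same small class to all the $b_i$.

By \eqref{eq-polar}, $\langle b,h\rangle\le\int_0^1T_h$ for all $b\in K$. Conversely, take a continuous function $f$ on $[0,1]$ with $f<T_h$ everywhere. For each $c$, formula \eqref{eq-polar} provides a class $b_c$ that is slow at $c$ and satisfies $\langle b_c,h\rangle>f(c)$. For this $b_c$, both conditions persist in a neighbourhood of $c$. Choose a partition so fine that each of its closed intervals lies in one of these neighbourhoods, and use the corresponding classes in \eqref{eq-sum}. We get $b\in K$ with $\langle b,h\rangle>\int_0^1f$. As $T_h$ is positive and lower semicontinuous, its integral is the supremum of the integrals of such functions $f$. This proves \eqref{eq-support}.

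\step{3} Suppose that $b$ is slow at every point of a closed interval $I$. We claim that $b$ is represented by a closed form $\beta$ with
\begin{equation}\label{eq-slowform}
\beta(\sgrad F)<1\quad\text{on }F^{-1}(I).
\end{equation}
This is an instance of the duality of Schwartzman and Sullivan \cite{Sc,Su}. We prove it by the averaging argument of \cite{BEP,P}.

Take any closed form $\beta_0$ in the class $b$, and put $\beta_N=\frac1N\int_0^N\phi_t^*\beta_0\,dt$ for integers $N\ge1$. These forms represent $b$, and
$$\beta_N(\sgrad F)(x)=\frac1N\int_0^N\beta_0(\sgrad F)(\phi_tx)\,dt .$$
If none of them satisfies \eqref{eq-slowform}, there are points $x_N\in F^{-1}(I)$ at which this average is at least $1$. Along a subsequence, $F(x_N)$ tends to some $c\in I$, and the time averages over the arcs $\{\phi_tx_N\}_{0\le t\le N}$ converge weakly to a measure $\mu$. This measure is invariant, is supported in $\{F=c\}$, and satisfies $\langle b,\rho(\mu)\rangle\ge1$. So $b$ is not slow at $c$, a contradiction.

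\step{4} Let $b\in K$ be written as in \eqref{eq-sum}, and put $\ell_i=c_i-c_{i-1}$. Choose $\beta_i$ in the class $b_i$ satisfying \eqref{eq-slowform} for $I=[c_{i-1},c_i]$. Let $\theta^i_t$ be the flow of $\sgrad\beta_i$.

By \eqref{eq-bracket}, the derivative of $F$ along this flow is less than $1$ on $F^{-1}([c_{i-1},c_i])$. So an orbit needs time greater than $\ell_i$ to pass from the level $c_{i-1}$ to the level $c_i$. Therefore
$$\theta^i_{\ell_i}\big(\{F\le c_{i-1}\}\big)\subset\{F<c_i\}.$$
The path $\theta_t=\theta^k_{t\ell_k}\circ\dots\circ\theta^1_{t\ell_1}$ has flux $b$, and its endpoint maps $\{F\le0\}$ into $\{F<1\}$. Thus $\theta_1(X)\cap X'=\emptyset$, and $b$ is not forbidden.
\end{proof}

\medskip\noindent
{\bf Proof of Theorems \ref{thm-main} and \ref{thm-class}(i):} Let $V\subset H^1(M)$ be a linear subspace such that $a\notin K+V$. Separate $a$ from this open convex set by a hyperplane. We get a non-zero $h\in H_1(M)$ with $\langle b,h\rangle\le\langle a,h\rangle$ for all $b\in K+V$. Such an $h$ must vanish on $V$, and \eqref{eq-support} yields
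\begin{equation}\label{eq-sep}
0<\int_0^1T_h(c)\,dc\le\langle a,h\rangle .
\end{equation}
Both sides are homogeneous in $h$, so we may normalize $\langle a,h\rangle=1$. By Proposition \ref{prop-forb}(i) we can take $V=0$, which gives Theorem \ref{thm-main}.

Now let $X$ and $Y$ be closed submanifolds. Let $V_0$ be the sum of the kernels of the restriction maps $H^1(M)\to H^1(X)$ and $H^1(M)\to H^1(X')$. A class in the first kernel is represented by a closed form vanishing near $X$, and the flow of that form fixes $X$. The same applies to the second kernel and $X'$. By Proposition \ref{prop-forb}(ii), all classes in $a+V_0$ are forbidden, so we can take $V=V_0$. The annihilator of $V_0$ is the intersection of the images of $H_1(X)$ and $H_1(X')$. Since $X'$ is isotopic to $Y$, this proves Theorem \ref{thm-class}(i). \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm-class}(ii):} We use a standard argument on lattice-free convex sets (cf.\ \cite{Lo}). Let $\Gamma\subset H^1(M)$ be the integral lattice. Let $V_0$ be as above if $X$ and $Y$ are closed submanifolds, and $V_0=0$ otherwise. It is a rational subspace. By Proposition \ref{prop-forb}, all classes in $a+V_0+\Gamma$ are forbidden. Among the rational subspaces $V\supset V_0$ with
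$$a\notin U:=K+V+\Gamma$$
choose one of maximal dimension.

We claim that the image of $K$ in $H^1(M)/V$ is bounded. If not, this open convex set has a recession direction, so there is $v\notin V$ with $U+\R_{\ge0}v\subset U$. By Kronecker's theorem, the closure of $\R_{\ge0}v+\Gamma$ equals $W+\Gamma$ for a rational subspace $W\ni v$. Since $U$ is open and is mapped into itself by the translations in $\R_{\ge0}v+\Gamma$, we get $U+W\subset U$. Then $V+W$ contradicts the maximality of $V$.

By the claim and \eqref{eq-support}, the function $h\mapsto\int_0^1T_h$ is finite and continuous on the annihilator of $V$. This annihilator is a rational subspace, and it contains a class satisfying \eqref{eq-sep}. Approximate that class by a rational one in the same subspace, and clear denominators. \qed

\bigskip
Two remarks are in order.

\begin{rem}
If many classes are forbidden, $h$ can be prescribed in advance. On the standard torus take $X=L$ and $X'=\{|p|=r\}$ with $0<r<\frac12$. Every class $[v\,dq+w\,dp]$ with $|v|=r$ is forbidden, so $K\subset\{|v|<r\}$. Hence any $F$ separating $X$ from $X'$ satisfies $\int_0^1T_h\le r|h|$ for {\it every} non-zero real class $h\in H_1(L)$. This is a counterpart for measures of \cite[Theorem B]{BPS}.
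\end{rem}

\begin{rem}
Theorem \ref{thm-class}(ii) stops short of producing closed orbits. In the setting of Example \ref{exam-torus} with $n\ge2$, we do not know whether every separating $F$ has closed orbits with $\langle a,\rho\rangle>1-\epsilon$ for each $\epsilon>0$. Example \ref{exam-pants} shows that on other manifolds one cannot expect closed orbits along a single ray on almost all levels.
\end{rem}

\section{Time-dependent Hamiltonians}\label{sec-4}

Let $F_t$ be a Hamiltonian of period $1$ in time, with flow $\phi_t$. For a $\phi_1$-invariant measure $\mu$, define $\langle[\beta],\rho(\mu)\rangle$ as the $\mu$-average of the integral of $\beta$ over the arc $\{\phi_tx\}_{0\le t\le1}$. Theorem 4.1 of \cite{P} extends the bound $|\langle a,\rho(\mu)\rangle|\ge1$ to this case under a stronger form of (P1): the products of $X$ and $Y$ with the zero section of $T^*S^1$ must be non-displaceable from each other in $M\times T^*S^1$. We show that (P1) itself is not enough, even if the constant $1$ is replaced by a smaller one.

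\begin{thm}\label{thm-time}
For every $\epsilon\in(0,\frac14)$ there are $X,Y\subset\T^2$ and $\{\psi_t\}$ satisfying (P1) and (P2), and a smooth $1$-periodic Hamiltonian $F_t$ separating $X$ from $X'$ for all $t$, such that
$$|\langle a,\rho(\mu)\rangle|\le2\pi\epsilon$$
for every invariant measure $\mu$ of its time one map.
\end{thm}

In our example (P1) holds because of the area of many small squares. The values of the Hamiltonian on these squares can be changed by a Hamiltonian loop, which does not affect the time one map. The loop is built with Sikorav's conjugation trick (cf.\ \cite[Chapter 5]{HZ}). See \cite[Theorem 2.1]{EP} for the link between loops and stable displacement, and \cite{K} for another problem in which stabilization is essential.

\begin{proof}
We use coordinates $(p,q)$ modulo $1$ with $\omega=dp\wedge dq$, and write $\phi^H_t$ for the flow of $H$.

\step{1} Consider the rectangles $S_k=(\frac k4,\frac{k+1}4)\times(0,1)$ for $k=0,1,2$. In each of them place finitely many disjoint closed squares, all translates of one another, and declare one of these squares {\it spare}. Let $V_1,\dots,V_m$ be all the non-spare squares, and choose a closed square $D_i$ in the interior of each $V_i$. Using a fine enough grid, we arrange that
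\begin{equation}\label{eq-area}
\sum_i\Area(D_i)>\tfrac34-\epsilon .
\end{equation}
Let $D$ be the union of the $D_i$ lying in $S_0\cup S_1$, and $D'$ the union of those in $S_2$. Put
$$X=\{p=0\}\cup\{p=\tfrac12\}\cup D,\qquad X'=\{p=\tfrac14\}\cup\{p=\tfrac34\}\cup D' .$$
Let $\psi_t(p,q)=(p+\epsilon t,q)$ and $Y=\psi_1^{-1}(X')$. Then (P2) holds and $a=\epsilon[dq]$.

\step{2} We check (P1). Suppose that $\theta$ is Hamiltonian and $\theta(Y)\cap X=\emptyset$. Lift a Hamiltonian isotopy ending at $\theta$ to the cylinder $\R\times S^1$. Its endpoint $\widetilde\theta$ preserves the integrals of $p\,dq$ over closed curves.

Let $C_1$ and $C_2$ be the images under $\widetilde\theta$ of the circles $\{p=\frac14-\epsilon\}$ and $\{p=\frac34-\epsilon\}$. They avoid $\{p\in\frac12\Z\}$. By Stokes' theorem, an embedded essential circle in the strip $\{\frac j2<p<\frac{j+1}2\}$, oriented like the $q$-circle, has $\oint p\,dq\in(\frac j2,\frac{j+1}2)$. Therefore $C_1\subset\{0<p<\frac12\}$ and $C_2\subset\{\frac12<p<1\}$.

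The region between $\{p=0\}$ and $C_2$ has area $\frac34-\epsilon$. It contains $D$. It also contains $\widetilde\theta\psi_1^{-1}(D')$, which lies between $C_1$ and $C_2$. These two sets are disjoint, contradicting \eqref{eq-area}.

\step{3} We construct a loop $g_t$ whose Hamiltonian $H_t$ is smooth, $1$-periodic, compactly supported in $S_0\cup S_1\cup S_2$, and satisfies
\begin{equation}\label{eq-loop}
H_t\le-1\ \text{ on }D,\qquad H_t\ge1\ \text{ on }D' .
\end{equation}
Choose $f_i$ supported in the interior of $V_i$ and constant near $D_i$, with value $-1$ if $D_i\subset D$ and $+1$ if $D_i\subset D'$. Put $f=\sum f_i$. Cutting off a linear function, we find $U_i$, compactly supported in the rectangle containing $V_i$, whose time one map $u_i$ translates $V_i$ onto the spare square of that rectangle. For any $N>0$,
$$\phi_1^{-Nf_i}=u_i^{-1}\circ\phi_1^{-Nf_i\circ u_i^{-1}}\circ u_i .$$

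List the $3m$ functions $U_i,\ -Nf_i\circ u_i^{-1},\ -U_i$ (for $i=1,\dots,m$) in this order as $E^1,\dots,E^{3m}$. Fix bump functions $\sigma_j$ of integral $1$, supported in consecutive disjoint subintervals of $(0,1)$, and put $E_t=\sum_j\sigma_j(t)E^j$. Since the $f_i$ have disjoint supports, $\phi_1^E=\phi_1^{-Nf}$. The terms involving $N$ are supported in spare squares. So $|E_t|\le C$ on $D\cup D'$, with $C$ independent of $N$.

Take $N=C+1$ and $g_t=\phi_t^{Nf}\circ\phi_t^E$. Then $g_1$ is the identity, and $g_t$ is generated by
$$H_t=Nf+E_t\circ\big(\phi_t^{Nf}\big)^{-1}.$$
Near $t=0$ and $t=1$ this equals $Nf$, so it extends smoothly and periodically. The flow of $f$ fixes $D\cup D'$ pointwise, and \eqref{eq-loop} follows.

\step{4} Let $R=\sin^2(2\pi p)$ and
$$F_t=H_t+R\circ g_t^{-1}.$$
This $1$-periodic Hamiltonian generates $g_t\circ\phi_t^R$. On the four circles $\{p\in\frac14\Z\}$ we have $F_t=R$. Together with \eqref{eq-loop} and $0\le R\le1$, this shows that $F_t$ separates $X$ from $X'$.

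Every orbit of the loop $g_t$ is constant or stays in one rectangle, so it is contractible. Hence the arc $\{g_t\phi_t^Rx\}_{0\le t\le1}$ is homotopic with fixed endpoints to $\{\phi_t^Rx\}_{0\le t\le1}$. The integral of $dq$ over the latter is $2\pi\sin(4\pi p(x))$. Since $a=\epsilon[dq]$, every invariant measure satisfies $|\langle a,\rho(\mu)\rangle|\le2\pi\epsilon$.
\end{proof}

\end{document}
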